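\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
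\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semistable sheaves on singular genus one curves]{An elementary approach to moduli of semistable sheaves on singular genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H60; Secondary: 14D20, 14F08, 16R30}
\keywords{Semistable sheaves, cycles of projective lines, symmetric products, Fourier--Mukai transforms, matrix invariants}

\begin{abstract}
Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto proved that semistable sheaves of degree zero and multirank $(r,\dots,r)$ on a cycle of projective lines have as moduli scheme the $r$-th symmetric power of the nodal cubic. We deduce this from linear algebra and the fact that invariants of matrices are generated by traces. The proof uses no classification of indecomposable sheaves, no derived categories and no reducedness theorem. It applies to every multirank $(r_1,\dots,r_N)$, with $\min r_i$ in place of $r$. We also give short proofs of their other two theorems: the list of stable sheaves of degree zero on a cycle, and the preservation of semistability by the Fourier--Mukai transform of a Gorenstein genus one curve.
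\end{abstract}

\maketitle

\section*{Introduction}

On an elliptic curve, every moduli space of semistable sheaves is a symmetric power of the curve, by work of Atiyah \cite{At} and Tu \cite{Tu}. Fourier--Mukai transforms explain this fact \cite{Br,Po} and extend it to nodal and cuspidal cubics \cite{BK,BBH}. Among the reducible degenerations, the basic one is the cycle $E_N$ of $N\ge2$ projective lines. Already in rank one and degree zero its moduli space is a different curve, the nodal cubic $E_1$ \cite{LM1,LM2}.

Higher ranks were treated by Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto \cite{HLST}, who prove three theorems. Their Theorem 1.20 says that the transform defined by the ideal of the diagonal preserves semistability on any Gorenstein genus one curve with trivial dualizing sheaf. Their Theorem 2.11 lists the stable sheaves of degree zero on $E_N$. Their paper culminates in Theorem 2.20, an isomorphism of schemes
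$$\cM((r,\dots,r),0)\simeq\Sym^rE_1$$
for the component of the moduli space of $E_N$ containing the semistable vector bundles of rank $r$ and degree zero.

Their proof of this isomorphism, the only one we know of, has four substantial inputs. The points of the moduli space are found from the classification of indecomposable torsion-free sheaves \cite{DG,BBDG} and from the rank one theory of \cite{LM1,LM2}. The morphism to $\Sym^rE_1$ comes from a Fourier--Mukai equivalence followed by a contraction. Finally, the passage from points to schemes needs the moduli space to be reduced, which rests on Seshadri's local analysis \cite{Se} combined with Strickland's theorem on determinantal varieties \cite{St}. Our main purpose is to give a proof that needs none of the four. We reprove all three theorems, and use no result of \cite{HLST}.

There are two independent sections. The first contains the preservation of semistability (Theorem \ref{t:pres}). The framework is that of \cite{Br,Po,HLST}, which Lowrey \cite{Lo} later turned into a general criterion. What we add is economy: one inequality, \eqref{e:key}, controls every subsheaf of the transform. Harder--Narasimhan filtrations and the separate arguments for purity, for torsion sheaves and for the critical slope are then unnecessary.

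The second section deals with cycles. The stable sheaves are found by counting dimensions at the nodes (Theorem \ref{t:stable}). We then project $E_N$ to a line. This turns sheaves without cohomology into modules over an algebra, which we identify with an explicit ring of $N\times N$ matrices of polynomials in one variable. Every trace function on these modules comes from the upper left corner of that ring, and the corner is the coordinate ring of $E_1$ minus a point. So the moduli space is locally a closed subscheme of a symmetric power of $E_1$. It contains every point, hence is the whole symmetric power (Theorem \ref{t:main}). In this way reducedness becomes a consequence. The same argument identifies the components of non-constant multirank, whose dimensions were computed in \cite[Corollary 2.14]{HLST}.

Two ideas in the second section are borrowed. The dictionary between sheaves with trivial direct image and modules over a generalized Clifford algebra is due to Van den Bergh \cite{VdB}; Krashen and Lieblich \cite{KL} developed it for finite morphisms. For smooth genus one curves of degree at most four, Haile, Han, Kuo and Fisher showed that this algebra is Azumaya over the punctured Jacobian (see \cite{Fi}). Our Proposition \ref{p:order} is an analogue for cycles, and the ring that appears is a nodal order of the kind studied in \cite{BD}. The comparison of a representation scheme with a symmetric power by means of norms and traces is known for commutative algebras; see Vaccarino \cite{Va}. We prove what we need of both ideas.

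We work, as does \cite{HLST}, over an algebraically closed field $k$ of characteristic zero. Schemes are separated and of finite type, and sheaves are coherent. Besides textbook material on cohomology, base change and duality, we quote two results, both in Section 2 only.

\begin{enumerate}
\item[(S)] (\cite[Theorem 1.21]{Si}, \cite[\S4.3]{HL}.) The functor of flat families of semistable sheaves with given Hilbert polynomial on a polarized projective scheme is universally corepresented by a projective scheme. This scheme is a good quotient of an open subset of a Quot scheme, and its closed points are the S-equivalence classes.
\item[(P)] (\cite[Theorem 1.3]{Pr}.) The algebra of polynomial functions of several $n\times n$ matrices that are invariant under simultaneous conjugation is generated by the traces of products of the matrices.
\end{enumerate}

\section{Fourier--Mukai transforms and semistability}

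In this section $X$ is a projective Gorenstein curve with $\omega_X\simeq\cO_X$ and $h^1(\cO_X)=1$, possibly reducible or non-reduced. By duality $h^0(\cO_X)=1$. Fix a polarization $H$ of degree $h$. For a sheaf or a bounded complex $\cE$, write $\chi(\cE(sH))=r(\cE)s+d(\cE)$. A non-zero sheaf has slope $\mu=d/r$, which is $+\infty$ when the support is finite. Put
$$\langle\cE,\cG\rangle=r(\cE)d(\cG)-d(\cE)r(\cG).$$
For non-zero sheaves, this number is negative, zero or positive according as $\mu(\cG)$ is less than, equal to or greater than $\mu(\cE)$. Thus $\cE$ is semistable in Simpson's sense if and only if $\langle\cE,\cG\rangle\le0$ for all subsheaves $\cG$, or equivalently $\langle\cE,\cQ\rangle\ge0$ for all quotients $\cQ$. Note that this condition includes purity.

\subsection{The two transforms}
Let $\cI$ be the ideal of the diagonal $\Delta\subset X\times X$, let $\cI^*$ be its dual, and let $\pi_1,\pi_2$ be the projections. Set
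$$\Phi(\cE)=\bR\pi_{2*}(\pi_1^*\cE\otimes^{\mathbf L}\cI),\qquad
\wh\Phi(\cE)=\bR\pi_{2*}(\pi_1^*\cE\otimes^{\mathbf L}\cI^*).$$
Up to shift, $\Phi$ is the Seidel--Thomas twist along $\cO_X$ \cite{ST}, and the next lemma is well known. We include a direct proof.

\begin{lem}\label{l:FM}
Both functors send sheaves to complexes with cohomology in degrees $0$ and $1$. They act on invariants by
$$\Phi\colon(r,d)\mapsto(hd-r,-d),\qquad \wh\Phi\colon(r,d)\mapsto(hd+r,d),$$
and so preserve $\langle\ ,\ \rangle$. Moreover $\Phi\wh\Phi\simeq\wh\Phi\Phi\simeq[-1]$.
\end{lem}

\begin{proof}
Write $\cO=\cO_{X\times X}$. The dualizing sheaves of $X$ and $X\times X$ are trivial, so $\bR\mathcal{H}om(\cO_\Delta,\cO)\simeq\cO_\Delta[-1]$. Hence $\cI^*$ is the derived dual of $\cI$, and we have exact sequences
$$0\to\cI\to\cO\to\cO_\Delta\to0,\qquad 0\to\cO\to\cI^*\to\cO_\Delta\to0.$$
Both kernels are therefore flat over each factor, which gives the first assertion. The kernels $\cO$ and $\cO_\Delta$ send $\cE$ to $\bR\Gamma(\cE)\otimes\cO_X$ and to $\cE$, which gives the second.

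The first sequence shows that $\bR\pi_{1*}\cI\simeq\cO_X[-1]$. By duality for $\pi_1$ we get $\bR\pi_{1*}\cI^*\simeq\cO_X$. As $h^0(\cO_X)=1$, the section $\cO\to\cI^*$ generates this sheaf. Convolving $\cI^*$ with the first sequence places the kernel $\cK$ of $\Phi\wh\Phi$ in a triangle
$$\cK\to\pi_1^*\bR\pi_{1*}\cI^*\xrightarrow{\ \mathrm{ev}\ }\cI^*\to\cK[1].$$
We have just identified $\mathrm{ev}$ with $\cO\to\cI^*$, so $\cK\simeq\cO_\Delta[-1]$. Since $\cI$ and $\cI^*$ are symmetric, the kernel of $\wh\Phi\Phi$ is the transpose of $\cK$.
\end{proof}

\subsection{The transform of a semistable sheaf}

\begin{thm}\label{t:pres}
Each of $\Phi$ and $\wh\Phi$ sends a semistable sheaf $\cE$ to $\wh\cE$ or $\wh\cE[-1]$, where $\wh\cE$ is a semistable sheaf. If $\cE$ is stable, so is $\wh\cE$.
\end{thm}

\begin{proof}
Let $(\bS,\bT,c)$ be $(\Phi,\wh\Phi,1/h)$ or $(\wh\Phi,\Phi,-1/h)$, and denote cohomology sheaves by superscripts. For a sheaf $\cG\neq0$ with invariants $(r,d)$ we have $r(\bS\cG)=h(d-cr)$. So $\mu(\cG)\le c$ if $\bS^0\cG=0$, and $\mu(\cG)\ge c$ if $\bS^1\cG=0$. The last inequality is strict, because equality would give the sheaf $\bS\cG$ the invariants $(0,-r/h)$.

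For any sheaf $\cG$, apply $\bS$ to the triangle $\bT^0\cG\to\bT\cG\to\bT^1\cG[-1]$. This gives $\bS^0\bT^0\cG=\bS^1\bT^1\cG=0$. Therefore
\begin{equation}\label{e:key}
\mu(\bT^0\cG)\le c<\mu(\bT^1\cG),
\end{equation}
each inequality holding whenever the sheaf in it is non-zero. The same triangle, with $\bS$ and $\bT$ exchanged, gives $\bT^0\bS^0\cE=\bT^1\bS^1\cE=0$ and an exact sequence
$$0\to\bT^1\bS^0\cE\to\cE\to\bT^0\bS^1\cE\to0 .$$
By \eqref{e:key} and semistability, one of the outer terms is zero. So $\bT$ kills one of the sheaves $\bS^i\cE$, which must then vanish. Call the other one $\wh\cE$, and take any exact sequence $0\to\cG\to\wh\cE\to\cQ\to0$.

If $\bS\cE=\wh\cE$, then $\bT\wh\cE=\cE[-1]$ and $\mu(\cE)>c$. We get $\bT^0\cG=0$ and an exact sequence $0\to\bT^0\cQ\to\bT^1\cG\xrightarrow{\varphi}\cE$. By \eqref{e:key} and semistability,
$$\langle\wh\cE,\cG\rangle=\langle\cE,\bT^1\cG\rangle=\langle\cE,\bT^0\cQ\rangle+\langle\cE,\im\varphi\rangle\le0 .$$

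If $\bS\cE=\wh\cE[-1]$, then $\bT\wh\cE=\cE$ and $\mu(\cE)\le c$. We get $\bT^1\cQ=0$ and an exact sequence $\cE\xrightarrow{\varphi}\bT^0\cQ\to\bT^1\cG\to0$. In the same way,
$$\langle\wh\cE,\cQ\rangle=\langle\cE,\bT^0\cQ\rangle=\langle\cE,\im\varphi\rangle+\langle\cE,\bT^1\cG\rangle\ge0 .$$

So $\wh\cE$ is semistable. If $\cE$ is stable, equality in either display forces the sheaf next to $\im\varphi$ in the sum to vanish, and $\im\varphi$ to be $0$ or $\cE$. Then $\bT\cG=0$ or $\bT\cQ=0$, that is, $\cG=0$ or $\cQ=0$.
\end{proof}

\section{Sheaves of degree zero on a cycle of projective lines}

Now let $X=E_N$ with $N\ge2$, as in \cite[\S\S2.4--2.5]{HLST}. Its components are $C_1,\dots,C_N$, and the node $x_i$ joins $C_i$ to $C_{i+1}$; indices are taken modulo $N$. The degree of a sheaf is its Euler characteristic, and its multirank $\underline r=(r_1,\dots,r_N)$ lists its ranks on the $C_i$.

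A sheaf of degree zero is semistable when all its subsheaves have $\chi\le0$, so the polarization plays no role. The multirank is locally constant in flat families, since $r_i=\chi(\cF(p))-\chi(\cF)$ for a smooth point $p\in C_i$ of $X$. We write $\cM(\underline r,0)$ for the corresponding open and closed subscheme of the moduli scheme in (S).

\subsection{The stable sheaves}
For $\lambda\in k^*$, let $\cL_\lambda$ be the line bundle whose sections are the tuples $(v_1,\dots,v_N)$ of functions on the components such that
\begin{equation}\label{e:glue}
v_{i+1}(x_i)=v_i(x_i)\quad(1\le i<N),\qquad v_1(x_N)=\lambda\, v_N(x_N).
\end{equation}
These are the line bundles of multidegree $(0,\dots,0)$. We have $\cL_\lambda\otimes\cL_\nu\simeq\cL_{\lambda\nu}$, and $H^0(\cL_\lambda)\ne0$ exactly when $\lambda=1$. Tensoring by $\cL_\lambda$ preserves $\chi$, because every sheaf is an iterated extension of sheaves on the $C_i$.

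\begin{thm}\label{t:stable}
The stable sheaves of degree zero on $X$ are the $\cO_{C_i}(-1)$ and the $\cL_\lambda$.
\end{thm}

\begin{proof}
Clearly $\cO_{C_i}(-1)$ is stable. A non-empty proper closed subscheme of $X$ is, up to isolated and embedded points, a disjoint union of chains of lines, so it has $\chi>0$. Hence $\cO_X$ is stable, and so is $\cL_\lambda$.

Let $\cF$ be stable of degree zero and different from the $\cO_{C_i}(-1)$. Let $\cF_i$ be its restriction to $C_i$ modulo torsion. We start, as do \cite{Se,HLST}, from the exact sequence
$$0\to\cF\to\textstyle\bigoplus_i\cF_i\to\bigoplus_iT_i\to0,$$
where $T_i$ is supported at $x_i$. Each line bundle summand of $\cF_i$ is a proper quotient of $\cF$, so has $\chi\ge1$. Since $\cF$ maps onto each of $\cF_i$ and $\cF_{i+1}$, each of these maps onto $T_i$. So $T_i$ is killed by the ideals of both branches, and it is a quotient of both fibres $\cF_i|_{x_i}$ and $\cF_{i+1}|_{x_i}$. Therefore
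$$\sum r_i\le\sum\chi(\cF_i)=\sum\dim T_i\le\sum\min(r_i,r_{i+1})\le\sum r_i .$$
Equality holds throughout. So the $\cF_i$ are trivial bundles of the same rank, and both fibres map isomorphically to $T_i$. Thus $\cF$ is glued from trivial bundles by invertible matrices. We may choose bases so that all these matrices but the last are the identity. An eigenvector of the last one gives a subsheaf $\cL_\lambda\subset\cF$, and $\cF=\cL_\lambda$ by stability.
\end{proof}

\subsection{Acyclic sheaves as modules}
Call a sheaf \emph{acyclic} if $H^0=H^1=0$. Its subsheaves have no sections, so it is semistable of degree zero. Its subsheaves of degree zero, and the quotients by them, are again acyclic. By Theorem \ref{t:stable}, a semistable sheaf of degree zero is therefore acyclic if and only if $\cL_1=\cO_X$ is not one of its Jordan--H\"older factors.

Choose distinct $t_1,\dots,t_N\in k$, and put $t_0=t_N$ and $\ell_i=t_i-t_{i-1}\neq0$. Identify $C_i$ with $\bbP^1$, with coordinate $t$, so that $x_{i-1}$ and $x_i$ become $t_{i-1}$ and $t_i$. These identifications define a finite morphism $f\colon X\to\bbP^1$.

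\begin{defin}
Let $\Lambda$ be the associative $k$-algebra with generators $e_i,a_i$ ($i\in\mathbb Z/N$) and with the relations expressing that
\begin{equation}\label{e:P}
P_i(t)=e_i+\frac{a_i}{t-t_i}-\frac{a_{i-1}}{t-t_{i-1}}
\end{equation}
satisfy $P_iP_j=\delta_{ij}P_i$ and $\sum P_i=1$ identically in $t$.
\end{defin}

Setting $t=\infty$ shows that the $e_i$ are orthogonal idempotents with sum $1$.

\begin{prop}\label{p:dict}
For any scheme $Z$, the functor $\cF\mapsto V=\mathrm{pr}_{Z*}(\cF\otimes f^*\cO(1))$ is an equivalence from $Z$-flat families of acyclic sheaves on $X$ to vector bundles on $Z$ with an action of $\Lambda$. It is exact, it commutes with base change, and $r_i=\rk e_iV$.
\end{prop}

\begin{proof}
We may assume $Z$ affine. Since $f$ is finite, $\cF$ is the same thing as its direct image on $\bbP^1\times Z$ together with an action of $f_*\cO_X$. An acyclic sheaf on $\bbP^1$ is a sum of copies of $\cO(-1)$. By cohomology and base change, $\cF$ is therefore flat with acyclic fibres exactly when its direct image is $\cO(-1)\boxtimes V$ with $V$ a vector bundle. It remains to describe the homomorphisms of $\cO_{\bbP^1}$-algebras $f_*\cO_X\to\cO_{\bbP^1}\otimes_k\End V$.

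Let $\varepsilon_i$ be the rational function equal to $1$ on $C_i$ and to $0$ on the other components. Away from the points $t_j$, a homomorphism is given by the images $P_i(t)$ of the $\varepsilon_i$, which can be any orthogonal idempotents with sum $1$. Near $t_j$, a basis of $f_*\cO_X$ is
$$\varepsilon_i\quad(i\ne j,j+1),\qquad\varepsilon_j+\varepsilon_{j+1},\qquad(t-t_j)\varepsilon_j .$$
So the homomorphism extends over $t_j$ exactly when $P_j$ and $P_{j+1}$ have at most simple poles there, with opposite residues $a_j$ and $-a_j$, and the other $P_i$ are regular. By partial fractions, these conditions say that the $P_i$ have the form \eqref{e:P}. Finally, $r_i$ is the rank of the idempotent $P_i(t)$, which can be computed at $t=\infty$.
\end{proof}

\subsection{The structure of the algebra $\Lambda$}
We regard $E_1$ as the projective line with coordinate $\lambda$, with $0$ and $\infty$ glued to a node $o$. In the coordinate $u=1/(1-\lambda)$,
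$$E_1\smallsetminus\{\lambda=1\}=\Spec A,\qquad A=k+u(u-1)k[u].$$
Let $\Gamma\subset M_N(k[u])$ be the algebra of matrices that are upper triangular at $u=0$ and lower triangular at $u=1$, with the same diagonal at both points. Thus the entries lie in $A$ on the diagonal, in $uk[u]$ below it and in $(u-1)k[u]$ above it. We write $\be_{pq}$ for the matrix units. A condition in square brackets stands for $1$ if it holds and for $0$ otherwise.

\begin{lem}\label{l:rho}
There is a homomorphism $\rho\colon\Lambda\to\Gamma$ such that, for $1\le i\le N$,
\begin{equation}\label{e:rho}
\rho(e_i)=\be_{ii},\qquad\rho(a_i)_{pq}=-\ell_q\,(u-[p\le i])\,(u-[q>i]).
\end{equation}
For $\lambda\in k^*\smallsetminus\{1\}$, its value at $u=1/(1-\lambda)$ is the module attached to $\cL_\lambda$.
\end{lem}

\begin{proof}
The module $V$ of $\cL_\lambda$ consists of the tuples $v=(c_qt+c'_q)_q$ satisfying \eqref{e:glue}. Put $y_i=v_i(t_i)$ for $1\le i\le N$, and $y_0=v_1(t_0)=\lambda y_N$. Then $y_i-y_{i-1}=\ell_ic_i$, and solving these equations gives
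$$y_i=\sum_q(u-[q>i])\,\ell_qc_q .$$
In particular $c_1,\dots,c_N$ are coordinates on $V$.

For $0\le i\le N$, let $w_i$ be the tuple of constants $(([p\le i]-u)\,y_i)_p$. Because $\lambda u=u-1$, we have $w_0=w_N$, and $w_i$ satisfies \eqref{e:glue} at every node except $x_i$. At $x_i$, the two sides of \eqref{e:glue} differ by the same amount for $w_i$, for $\varepsilon_iv$ and for $-\varepsilon_{i+1}v$. Hence $(t-t_i)w_i$ and $\varepsilon_iv-w_i+w_{i-1}$ lie in $V$. Comparing
$$\varepsilon_iv=(\varepsilon_iv-w_i+w_{i-1})+\frac{(t-t_i)w_i}{t-t_i}-\frac{(t-t_{i-1})w_{i-1}}{t-t_{i-1}}$$
with \eqref{e:P}, we find $e_iv=\varepsilon_iv-w_i+w_{i-1}$ and $a_iv=(t-t_i)w_i$. Taking coefficients of $t$ gives \eqref{e:rho}.

The matrices \eqref{e:rho} lie in $\Gamma$. They satisfy the relations of $\Lambda$ for all $u\ne0,1$, hence identically.
\end{proof}

\begin{prop}\label{p:order}
The homomorphism $\rho$ is an isomorphism.
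\end{prop}

\begin{proof}
Put $a=a_N$ and $b_i=(a_i-a_{i-1})/\ell_i$. Filter $\Lambda$ by giving the generators $e_i$, $b_i$, $a$ the weights $0$, $1$, $2$. Filter $\Gamma$ by the degree in $u$. Then $\rho$ respects the filtrations, and it suffices to prove that $\gr\rho$ is bijective. The graded pieces of $\Gamma$ in degrees $0,1,2,3,\dots$ have dimensions
\begin{equation}\label{e:dim}
N,\quad N(N-1),\quad N^2,\quad N^2,\quad\dots
\end{equation}
By \eqref{e:rho},
\begin{align*}
\rho(e_pb_qe_q)&=-(u-[p<q])\,\be_{pq}\qquad(p\ne q),\\
\rho(e_pae_q)&=-\ell_q\,u(u-1)\,\be_{pq}.
\end{align*}
Products of these give every degree $\ge1$ in each position off the diagonal, and every degree $\ge2$ in each diagonal position. So $\gr\rho$ is onto, and we need only bound the dimensions of $\gr\Lambda$ by \eqref{e:dim}.

Expand \eqref{e:P} in powers of $1/t$. For $n\ge1$ the coefficient of $t^{-n}$ is $t_i^{n-1}a_i-t_{i-1}^{n-1}a_{i-1}$. It has weight at most $n$, and its class in $\gr_n\Lambda$ is $\ell_ib_i$ for $n=1$, $\ell_ia$ for $n=2$, and zero for $n\ge3$. Hence the polynomials $e_i+\ell_ib_i\tau+\ell_ia\tau^2$ are orthogonal idempotents in $(\gr\Lambda)[\tau]$. This means that in $\gr\Lambda$
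\begin{gather*}
\ell_je_ib_j+\ell_ib_ie_j=\delta_{ij}\ell_ib_i,\qquad
\ell_i\ell_jb_ib_j+\ell_je_ia+\ell_iae_j=\delta_{ij}\ell_ia,\\
b_ia+ab_j=0,\qquad a^2=0 .
\end{gather*}
Write $b=b_1$. The third relation gives $ab_i=-b_ia=ab$. Multiplying the second one, for $i=j$, on the right by $a$ then gives $ae_ia=-\ell_iab^2$. So the spans $B$ of the $e_i$ and $D$ of the $b_i$ satisfy
$$DB=BD,\qquad D^2\subset BaB,\qquad Da=aD=k\,ab,\qquad aBa\subset k\,ab^2 .$$
It follows that
$$B+BD+\sum_{n\ge0}B\,ab^nB$$
is stable under left multiplication by $B$, $D$ and $a$. It contains $1$, so it is all of $\gr\Lambda$. Now $\dim B\le N$, and $\dim D\le N-1$ because $\sum\ell_ib_i=0$. This gives the bound \eqref{e:dim}.
\end{proof}

\subsection{The components of the moduli space}
Fix a multirank $\underline r$ and let $m=\min r_i$. If $\cF$ is semistable of degree zero and multirank $\underline r$, let $\cL_{\lambda_1},\dots,\cL_{\lambda_j}$ be the line bundles among its Jordan--H\"older factors. Then $j\le m$, and we define a cycle of degree $m$ on $E_1$ by
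$$z(\cF)=(\lambda_1)+\dots+(\lambda_j)+(m-j)(o).$$
Every effective cycle of degree $m$ arises in this way: take $\cF$ to be the direct sum of $\cL_{\lambda_1},\dots,\cL_{\lambda_j}$ and of the sheaves $\cO_{C_i}(-1)^{\oplus(r_i-j)}$.

\begin{thm}\label{t:main}
The map $z$ is induced by an isomorphism of schemes $\cM(\underline r,0)\simeq\Sym^mE_1$. In particular, for every $r\geq1$ and every polarization,
$$\cM((r,\dots,r),0)\simeq\Sym^rE_1 .$$
\end{thm}

\begin{proof}
Number the components cyclically so that $r_1=m$, and identify $\Lambda$ with $\Gamma$. Let $U\subset\cM(\underline r,0)$ be the set of classes of acyclic sheaves. These are the classes whose cycle avoids the point $\lambda=1$. Acyclicity is open in families and depends only on the S-equivalence class. So by (S), $U$ is open and corepresents the functor of families of acyclic sheaves of multirank $\underline r$.

Put $n=\sum r_i$. Let $R$ be the affine scheme of homomorphisms $\Gamma\to M_n$ under which each $\be_{ii}$ has rank $r_i$, and let $V$ be the universal module on $R$. We make no assumption that $R$ is reduced. By Proposition \ref{p:dict}, the categorical quotient of $R$ by $\GL_n$ corepresents the same functor as $U$. Hence
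$$U=\Spec k[R]^{\GL_n}.$$
The scheme $R$ is closed and invariant in a space of tuples of matrices, and taking $\GL_n$-invariants is exact. So by (P) the algebra $k[U]$ is generated by the functions $\tr(\gamma\,|\,V)$ with $\gamma\in\Gamma$.

The commutative algebra $A=\be_{11}\Gamma\be_{11}$ acts on the rank $m$ bundle $V_1=\be_{11}V$. So $(A^{\otimes m})^{\mathfrak S_m}$ acts on the line bundle $\bigwedge^mV_1$, necessarily through functions on $R$. These functions are invariant, since the construction is canonical. We obtain the usual norm morphism
$$\theta\colon U\to\Sym^m(\Spec A).$$
For $\alpha\in A$, it pulls back $\sum1\otimes\dots\otimes\alpha\otimes\dots\otimes1$ to $\tr(\alpha\,|\,V_1)$.

At a closed point, $\theta$ is the sum of the points of $\Spec A$ given by the composition factors of $V_1$, as one sees in a triangular basis. A Jordan--H\"older factor $\cL_\lambda$ contributes the point $\lambda$, by Lemma \ref{l:rho}. For a factor $\cO_{C_i}(-1)$ we have $P_j=\delta_{ij}$. It contributes nothing if $i\neq1$. If $i=1$ it contributes the node, because $u(u-1)\be_{11}=-e_1a_Ne_1/\ell_1$ acts as zero. Thus $\theta$ agrees with $z$ on closed points, and in particular $\theta$ is surjective.

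We claim that $\theta$ is a closed immersion. An off-diagonal term $\gamma_{pq}\be_{pq}$ of an element $\gamma\in\Gamma$ is the commutator of $\be_{pp}$ with that term. For $p>1$ and $g\in k[u]$,
$$u(u-1)g\,(\be_{pp}-\be_{11})=\bigl[\,u\,\be_{p1},\ (u-1)g\,\be_{1p}\,\bigr]$$
is also a commutator in $\Gamma$. So, modulo commutators, $\gamma$ equals $\alpha\be_{11}+\sum\kappa_p\be_{pp}$ with $\alpha\in A$ and $\kappa_p\in k$. Therefore
$$\tr(\gamma\,|\,V)=\tr(\alpha\,|\,V_1)+\sum\kappa_pr_p$$
lies in the image of $\theta^*$. This proves the claim. A surjective closed immersion into a reduced scheme is an isomorphism, and $(A^{\otimes m})^{\mathfrak S_m}$ is reduced. So $\theta$ is an isomorphism.

Finally, let $\nu\in k^*$. Tensoring by $\cL_\nu$ is an automorphism of $\cM(\underline r,0)$, and under $z$ it corresponds to the automorphism $\lambda\mapsto\nu\lambda$ of $E_1$. Transporting $\theta$, we get isomorphisms
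$$U\otimes\cL_\nu\simeq\Sym^m(E_1\smallsetminus\{\nu\}),$$
all equal to $z$ on closed points. The open sets on the right cover $\Sym^mE_1$, and those on the left are their preimages under $z$. They are reduced and $\Sym^mE_1$ is separated, so the isomorphisms agree on overlaps. They glue to the required isomorphism.
\end{proof}

\begin{rem}
The schemes $\cM(\underline r,0)$ are therefore integral, and they are exactly the connected components of the moduli spaces of degree zero. For $r=1$ we recover $\cM((1,\dots,1),0)\simeq E_1$. On sheaves of constant multirank $z$ is additive, so the inverse of our isomorphism for $\cM((r,\dots,r),0)$ is the direct sum morphism considered in \cite{HLST}.
\end{rem}

\end{document}
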